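# On the Existence of Rigid Quasilocal Frames of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *rigid quasilocal frame* (RQF) is a sphere of observers whose radar distances to their nearest neighbours do not change. Epp, Mann and McGrath constructed RQFs in a generic spacetime to the first few orders in the radius of a small sphere. They left open both exact existence and the case of a frame surrounding a compact source.

Here we construct exact, smooth RQFs with no restriction on size. (1) In every smooth spacetime, every null-convex sphere is a $C^\infty$ limit of cross sections of RQFs, each existing for a short time. (2) A rotating Kerr black hole is enclosed by exactly round RQFs of every large radius that survive, on any compact time interval, all sufficiently small time-dependent perturbations of the metric. Around a Schwarzschild black hole the same holds for nearly round RQFs at every radius outside the horizon. (3) All of these frames have six time-dependent degrees of freedom.

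## 1. Introduction & Summary

Within a year of Born's definition of relativistic rigidity [1], Herglotz and Noether had shown that a solid body obeying it cannot move with the freedom of a Newtonian one [2]. A century later, Epp, Mann and McGrath proposed imposing the condition only on the boundary of the body [3]. They found exact examples in flat spacetime, and six free functions of time in the linearization about a sphere at rest. In [4] they solved the rigidity equations around a worldline in curved spacetime, through third order in the radius in general and fifth order in a special case. They also derived an exact energy balance for any RQF. The frames have since been applied to tidal interactions [5] and to the gravitational self-force [6].

The published existence arguments known to us are perturbative or rely on symmetry. There is a reason for this. Observers in a twisting congruence do not share a notion of simultaneity, so time derivatives enter the rigidity equations, as was noticed in [3]. We shall see that the linearized equations then have the principal part of Lewy's operator, which is not locally solvable [7].

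The purpose of this paper is to overcome that difficulty without using the radius as a small parameter. No field equations are imposed. There are three results.

1. *Arbitrary spheres (Theorem 2).* Call a spacelike sphere *null-convex* if its outgoing light rays diverge, and its ingoing light rays converge, in every tangential direction. Every such sphere can be approximated in $C^\infty$ by cross sections of exact RQFs. The sphere may have any size, and the spacetime need not be close to a stationary one.
2. *Black holes (Theorem 3).* Exact RQFs enclose perturbed Kerr and Schwarzschild black holes for any prescribed finite time. In the Kerr case they can be exactly round.
3. *Degrees of freedom (Theorem 1).* These frames persist under small changes of the metric and of their shape. Their infinitesimal motions contain six arbitrary functions of time, and every infinitesimal motion is tangent to exact ones.

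The key is a lower-order term, the cubic form of the worldtube, which restores solvability. Its appearance in the bending of surfaces goes back to Vekua [8], and its zeros are the quadratic points of projective geometry [9]. Stein showed that a zeroth-order term can cure an operator of Lewy type [10]; for recent work on Vekua-type operators see [11]. We also use Friedrichs' multiplier method [12], an adaptation of Kohn's multiplier ideals [13], and Gromov's convex integration [14].

In §2 we define the relevant class of frames, and in §3 we solve the linearized equations. In §4 we prove Theorems 1 and 2, and in §5 we treat black holes.

## 2. Definition of a Regular Rigid Quasilocal Frame

Let $(M,g)$ be a smooth, time-oriented, four-dimensional spacetime, with $c=G=1$. A *tube* is a smooth embedding $X:J\times\mathbb S^2\to M$, where $J$ is an interval and $\partial_tX$ is future timelike. Let $u$ be the unit four-velocity, $n$ the outward unit normal, and $H$ the *horizontal* plane field orthogonal to both. The twist $\nu$ is, up to sign, $\frac12g([Y_1,Y_2],u)$ for an orthonormal frame $Y_1,Y_2$ of $H$.

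Let $h$ and $\vartheta$ be the pullbacks of $g$ and $g(u,\cdot)$ to a slice of constant $t$. A vector $Y$ tangent to the slice has horizontal lift $Y^H=Y+\vartheta(Y)u$, and the radar metric is
$$\sigma[X](Y,Y)=g(Y^H,Y^H),\qquad \sigma[X]=h+\vartheta\otimes\vartheta .$$
The tube is an RQF if $\sigma[X]$ is independent of $t$. We then call $\sigma[X]$ its *shape*.

Write $\nabla^H$ for the projection of $\nabla$ to $H$, and $k$ for the restriction to $H$ of $g(\nabla n,\cdot)$. Displace the tube by $\xi=\xi^H+Fn$. The variation of the coefficient of $u$ in $Y^H$ does not contribute, because $Y^H\perp u$. So for any tube (compare equation (35) of [3]),
$$\tfrac12\,\delta\sigma(Y,Y)=g(\nabla^H_{Y^H}\xi^H,Y^H)+F\,k(Y^H,Y^H).\tag{1}$$

Suppose that $k$ is positive definite. Take an oriented $k$-orthonormal frame $e_1,e_2$ of $H$, and put $Z=e_1+ie_2$ and $w=g(\xi,Z)$. Define $a$ and $B$ by $\nabla^H_ZZ=-aZ-B\bar Z$. Differentiating $k(Z,Z)=0$ gives the *cubic form*
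$$B=\tfrac14(\nabla^H_Zk)(Z,Z).$$
The $(Z,Z)$ component of the equation $\delta\sigma=2f$ is
$$\mathcal Dw:=Zw+aw+B\bar w=f(Z,Z).\tag{2}$$
The $(Z,\bar Z)$ component determines $F$ from $f$, $w$ and the first derivatives of $w$. Thus (2) is equivalent to the whole linearized system. Where $\nu\neq0$, the operator $Z$ is of Lewy type.

Globally, $w$ is a section of a complex line bundle $L$ of degree two on each slice. The cubic form is a section of $L^3$, which has degree six.

**Definition.** A tube is *regular* if:

- **(R1)** $k$ is positive definite.
- **(R2)** At each point, $\nu$ or some iterated horizontal derivative of $\nu$ is nonzero.
- **(R3)** On each slice $B$ has exactly six zeros. They are nondegenerate zeros on the slice, and $|\bar ZB|>|ZB|$ at each.

On a compact time interval these conditions are open in $(g,X)$. If they hold on one slice, they hold on nearby slices. The zeros of $B$ form six curves $\gamma_j$, transverse to the slices and to $H$.

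We say that a regular RQF on a compact interval $I$ has *six degrees of freedom* if there are nonvanishing horizontal fields $V_j$ along the $\gamma_j$ with the following properties. Here an *infinitesimal motion* is a smooth $\xi$ with $\delta\sigma=0$.

- **(D1)** The six functions $g(\xi,V_j)\in C^\infty(I)$ of an infinitesimal motion can be prescribed arbitrarily.
- **(D2)** For every infinitesimal motion $\xi$ and every $m$, there are exact RQFs of the same shape with $X_\lambda=X+\lambda\xi+o(\lambda)$ in $C^m$ as $\lambda\to0$.
- **(D3)** If the six functions vanish, then on any smaller interval every $C^m$ norm of $\xi$ is bounded by a constant times $\|\xi^H\|_{L^2(I\times\mathbb S^2)}$.

The last property excludes a seventh arbitrary function.

## 3. The Linearized Rigidity Equations

Let $X_0$ be regular on a compact interval $J_1$, and let $I\Subset J\Subset J_1$, with $I$ compact and $J$ open. We treat together all pairs $(g',X)$ that are $C^d$-close to $(g,X_0)$. Here $d$ is a fixed integer, which we allow to increase finitely many times. Put $A_m=1+\|(g',X)\|_{C^{m+d}}$.

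### Normal form

Near each zero curve there are coordinates $(t,z)\in\mathbb R\times\mathbb C$, with the curve at $z=0$, and frames in which $\mathcal D$ has the form (2) with
$$\begin{gathered}Z=\partial_{\bar z}+\mu\partial_z+\beta\partial_t,\qquad \mu=O(|z|^3),\qquad \beta=\beta_1(t)z+O(|z|^2),\\ a=O(|z|^2),\qquad B=O(|z|),\qquad \operatorname{Re}(B/z)\ge b_0>0 .\end{gathered}\tag{3}$$

To see this, use transversality to $H$ to arrange $Z=\partial_{\bar z}$ on the curve, by changes of $z$ and $t$ that are linear in $z,\bar z$. Rotate the frame so that $\partial_zB>0$ there. Then (R3) gives the last inequality. Any Taylor term of $Zz$ or of $a$ is removed by changing $z$ or the frame, respectively, by a primitive with respect to $\bar z$. A term $\beta_2\bar z$ in $Zt$ is removed by $t\mapsto t-\operatorname{Re}(\beta_2\bar z^2)$.

For a nearby pair, identify its bundles with those of $X_0$ by projection. Move its zero curves to $z=0$ by the implicit function theorem, and repeat these steps. The resulting changes are close to the identity, and we cut them off away from the curves. They are built from implicit functions, derivatives, products, compositions and inverses, so they obey tame estimates [15, §II.2]. We may therefore assume that all our operators have the form (3) in the same six *special charts*, with coefficients bounded in $C^m$ by $C_mA_m$.

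Cover the rest of the slab by finitely many *ordinary charts*. These are thin tubes about short pieces of worldlines, disjoint from the zero curves. In them we normalize only $Z=\partial_{\bar z}+\mu\partial_z+\beta\partial_t$, with $\mu=0$ on the axis for $X_0$.

Choose a Hermitian metric on $L$ making the special frames unitary, and a volume form equal to $dt\,dA$ in the special charts. Choose a section $\phi$ of $L^3$ that equals $z$ in those charts, has no other zeros, and satisfies $\operatorname{Re}(B/\phi)\ge b_0$ everywhere. Interpolating between $z$ and the cubic form of $X_0$ gives such a section, after shrinking the charts and $b_0$. It works for all nearby pairs.

Set $P=\phi^{-1}\mathcal D$, and let $P'$ be its formal transpose for the pairing $\operatorname{Re}\int\varphi\,Pw$. In each chart both have the form
$$w\mapsto\pm\phi^{-1}Zw+cw+b\bar w,\qquad \operatorname{Re}b\ge b_0.\tag{4}$$
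Call a function *admissible* if it and all its $t$-derivatives are Lipschitz. In a special chart
$$\phi^{-1}Z=z^{-1}\partial_{\bar z}+p\,\partial_z+q\,\partial_t .$$
By (3), the coefficients $p,\partial_zp,q,c$ are admissible, and all $t$-derivatives of $b$ are bounded. The estimates below apply to any operator of the form (4) with these properties.

A *test section* is a smooth, compactly supported $\varphi$ such that
$$\partial_{\bar z}\varphi=0,\qquad \operatorname{Re}(e^{i\pi/4}\varphi)=0\qquad\text{on the six curves.}$$
We say that $w\in L^2_{\rm loc}$ *solves* $Pw=y$ if $\operatorname{Re}\int wP'\varphi=\operatorname{Re}\int\varphi y$ for all test sections, and similarly for $P'$. Since
$$\int z^{-1}\partial_{\bar z}(w\varphi)\,dA=-\pi\,w\varphi|_{z=0},$$
a smooth $w$ is a solution exactly when $\mathcal Dw=\phi y$ and $\operatorname{Re}(e^{i\pi/4}w)=0$ on the curves. Thus each curve carries one real condition. This is the origin of the six degrees of freedom.

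### Estimates

In a chart, let $\|\cdot\|_s$ be the norm of $L^2(\mathbb C;H^s(\mathbb R_t))$, and put
$$E_s(v)=\|v\|_s+\|Zv\|_s+\|\bar Zv\|_{s-1/2}.$$
Extend the coefficients to all $t$, keeping their bounds. Take the charts so thin that multiplication by $\mu$ has norm at most $1/2$ for $|s|\le3$.

Cutoffs are real, and are independent of $z$ near the zero curves. We write $\chi\prec\chi_1$ if $\chi_1=1$ near the support of $\chi$. The symbol $\nabla$ in this section denotes all coordinate derivatives.

For a symbol $\mathsf m(\tau)$ of order $j$, and a coefficient $c$ with bounded $t$-derivatives, we use the standard expansion
$$[c,\mathsf m(D_t)]=i\,(\partial_tc)\,\mathsf m'(D_t)+(\text{order }j-2\text{ in }t).\tag{5}$$

**Lemma 1.** *Let $|s|\le2$, and let the $z$-support of $v$ lie in the chart. Then*
$$E_s(v)+\|\nabla v\|_{s-1}\le C(\|v\|_s+\|Zv\|_s),\qquad E_{s-j}(\mathsf m(D_t)v)\le CE_s(v).$$

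*Proof.* By Plancherel's theorem,
$$\|\partial_zv\|_{s-1}=\|\partial_{\bar z}v\|_{s-1}\le\|Zv\|_{s-1}+\tfrac12\|\partial_zv\|_{s-1}+C\|v\|_s.$$
This bounds the gradient. Hence (5) gives $\|[Z,\mathsf m(D_t)]v\|_{s-j}\le C\|\nabla v\|_{s-1}$, and likewise for $\bar Z$.

The commutator $[Z,\bar Z]$ is a combination of $Z,\bar Z,\partial_t$. Integration by parts therefore gives $\|\bar Zv\|_0\le C(\|Zv\|_0+\|v\|_{1/2})$. Apply this to $\langle D_t\rangle^{s-1/2}v$. Both claims follow, and Friedrichs mollification extends them to all $v$ for which the right sides are finite. ∎

The next lemma is the only place where (R2) is used. Note that its integrand contains no complex conjugate.

**Lemma 2.** *There is $\delta\in(0,\frac12]$ such that, for admissible $c$ supported in a fixed compact subset of a chart,*
$$\Big|\int c\,vv'\Big|\le C\,E_{-\delta}(v)\,E_{-\delta}(v').$$

*Proof.* Decompose $v=\sum v_\lambda$ and $v'=\sum v'_{\lambda'}$ dyadically in $t$-frequency. By Lemma 1, $E_0(v_\lambda)\le C\lambda^\delta E_{-\delta}(v)$. Since $c$ is smooth in $t$, a pair with $\lambda/\lambda'\notin[\frac18,8]$ contributes at most $C(\lambda+\lambda')^{-2}\|v_\lambda\|_0\|v'_{\lambda'}\|_0$. These contributions are summable. It suffices to gain a positive power of $\lambda$ when $\lambda\sim\lambda'$ is large, and to take $3\delta$ below that power.

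Normalize $E_0(v_\lambda)=E_0(v'_{\lambda'})=1$, and put $U=v_\lambda v'_{\lambda'}$. Then $U$ and $ZU$ are bounded in $L^1$. Call a smooth function $\kappa$ *negligible* if, for some $\eta>0$,
$$\Big|\int c\,\kappa\,U\Big|\le C\lambda^{-\eta}\|c\|_{\rm Lip}$$
for all such $U$ and all Lipschitz $c$ supported in the compact set. These functions form an ideal. We must show that it contains $1$.

First, $\nu$ is negligible. Write $v_\lambda=\partial_tv_1$, where $v_1$ has the same frequencies. Lemma 1 gives
$$\|Zv_1\|_0\le C\lambda^{-1},\qquad \|\bar Zv_1\|_0\le C\lambda^{-1/2},\qquad \|\bar Zv'_{\lambda'}\|_0\le C\lambda^{1/2}.$$
Up to a nonvanishing factor, $\nu\partial_t$ equals $Z\bar Z-\bar ZZ$ plus a combination of $Z$ and $\bar Z$. Substitute this into $\int c\,\nu\,v'_{\lambda'}\partial_tv_1$, and move the outer derivatives onto $cv'_{\lambda'}$. The result is at most $C\lambda^{-1/2}\|c\|_{\rm Lip}$.

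Next, if a real $\kappa$ is negligible, so is $Z\kappa$. Indeed,
$$Z\kappa=Z\big(\epsilon\arctan(\kappa/\epsilon)\big)+\kappa\,\frac{\kappa Z\kappa}{\epsilon^2+\kappa^2}.$$
After integration by parts the first term contributes $O(\epsilon)$. The second contributes $O(\epsilon^{-2}\lambda^{-\eta})$. Take $\epsilon=\lambda^{-\eta/3}$.

Finally, if a complex $\kappa$ is negligible, so is $\bar\kappa$. Indeed,
$$\bar\kappa=\frac{\epsilon^2\bar\kappa}{\epsilon^2+|\kappa|^2}+\kappa\,\frac{\bar\kappa^2}{\epsilon^2+|\kappa|^2}$$
contributes $O(\epsilon+\epsilon^{-1}\lambda^{-\eta})$.

Thus all iterated horizontal derivatives of $\nu$ are negligible. By (R2), finitely many of them have no common zero on the compact set, so $1$ is negligible. The argument is uniform for nearby pairs. ∎

**Lemma 3.** *Let $w$ solve $Pw=y$, where $P$ has the form (4). For $\chi\prec\chi_1$ and $0\le s\le1$,*
$$\|\chi w\|_s\le C\big(\|\chi_1y\|_s+\|\chi_1w\|_{s-\delta}\big).\tag{6}$$
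*Consequently $E_s(\chi w)\le C(\|\chi_1y\|_s+\|\chi_1w\|_0)$.*

*Proof.* We first establish an energy identity. Suppose that $v$ is a solution whose $z$-support lies in the chart, with $v,\nabla v,Pv\in L^2$. Then
$$\operatorname{Re}\int v\,Pv=\int(\operatorname{Re}b)|v|^2+\operatorname{Re}\int c_0v^2\tag{7}$$
for an admissible $c_0$. This is integration by parts, except for the singular term in a special chart.

For that term, we have $\partial_{\bar z}v=zG$ with $G\in L^2$. Cauchy's formula and symmetrization give, for almost every $t$,
$$\int vG\,dA=\frac1\pi\iint\frac{\zeta\,G(\zeta)G(z)}{z-\zeta}\,dA(\zeta)\,dA(z)=-\frac1{2\pi}\Big(\int G\,dA\Big)^2.$$
Test the equation with $e^{i\pi/4}$ times a real function of $t$, cut off outside the $z$-support of $v$. This gives $\operatorname{Re}(e^{i\pi/4}\int G\,dA)=0$. So the square above is purely imaginary, and (7) follows.

Now let $\Lambda$ be the bracket in (6), and take $\chi\prec\chi_2\prec\chi_1$. Testing with multiples of $\phi$ shows that $Zw=\pm\phi(y-cw-b\bar w)$ as distributions. Hence $E_{s-\delta}(\chi_2w)\le C\Lambda$. Put
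$$\mathsf m(\tau)=\langle\tau\rangle^s\langle\epsilon\tau\rangle^{-3},\qquad v=\mathsf m(D_t)\chi w.$$
Then $v,\nabla v\in L^2$. Since $\mathsf m$ is real and even, $\mathsf m(D_t)$ commutes with conjugation and respects the conditions on test sections. It also commutes with $z^{-1}\partial_{\bar z}$.

Differentiating the coefficients of $P$ in $t$ gives an operator with first-order part
$$c_1\partial_t+c_2Z+c_3\bar Z,\tag{8}$$
where the $c_i$ are admissible. By (5), $v$ solves
$$Pv=c_1\mathsf m_1(D_t)\chi w+c_4\mathsf m(D_t)\chi_2w+r,$$
where $\mathsf m_1=-\tau\mathsf m'$ and $c_4=\pm\phi^{-1}Z\chi$ is admissible. The remainder contains $\mathsf m(D_t)\chi y$, the $c_2$ and $c_3$ terms, and terms of lower order. By Lemma 1,
$$\|r\|_0\le C\big(\|\chi y\|_s+E_{s-1/2}(\chi_2w)\big)\le C\Lambda,$$
uniformly in $\epsilon$.

Insert this in (7). The terms with $c_0,c_1,c_4$ have the form treated in Lemma 2, so each is at most $C\Lambda^2$. Their parts outside the time range of the chart satisfy the same bound by pseudolocality in $t$. Hence
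$$b_0\|v\|_0^2\le C\Lambda\|v\|_0+C\Lambda^2.$$
Letting $\epsilon\to0$ proves (6). The last assertion follows from finitely many applications with nested cutoffs, the equation for $Zw$, and Lemma 1. ∎

**Lemma 4.** *Let $f$ be smooth and vanish on the six curves. Every solution of $Pw=f/\phi$ on $J\times\mathbb S^2$ is smooth. On compact subsets,*
$$\|w\|_{H^m}\le C_mQ_m,\qquad Q_m:=\|f\|_{C^{m+d}}+A_m\big(\|f\|_{C^d}+\|w\|_{L^2}\big).$$

*Proof.* Interpolation gives $A_jQ_m\le CQ_{j+m}$. Put $w_m=\partial_t^mw$. We show by induction that $E_1(\chi w_m)\le C_mQ_m$ for all cutoffs. The case $m=0$ is Lemma 3.

Assume the claim below $m$. Then $w_m$, and $\nabla w_j$ for $j<m$, are locally in $L^2$. Since $\partial_t$ preserves test sections, Leibniz's rule and (8) show that $w_m$ solves
$$(P+mc_1)w_m=y_m-mc_3\bar Zw_{m-1}.$$
Here $y_m$ consists of $\partial_t^m(f/\phi)$, terms in $w_{m-1}$ and $Zw_{m-1}$, and terms with $j\ge2$ derivatives on the coefficients. The last are bounded in $\|\cdot\|_1$ by $CA_{j-1}Q_{m-j+1}$. So $\|\chi y_m\|_1\le CQ_m$.

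The operator $P+mc_1$ again has the form (4). We control $\bar Zw_{m-1}$ in $\|\cdot\|_{1/2}$, so Lemma 3 bounds $E_{1/2}(\chi w_m)$. In particular it bounds $\bar Zw_m$ in $L^2$, and hence $\bar Zw_{m-1}$ in $\|\cdot\|_1$. A second application of Lemma 3 bounds $E_1(\chi w_m)$.

Finally, $\partial_{\bar z}+\mu\partial_z$ is elliptic in $z$, and $\mathcal D$ has smooth coefficients. The remaining derivatives follow from $\mathcal Dw=f$, with the same bounds, by induction on the number of $z$-derivatives. ∎

### Solvability

We shall use either of two hypotheses on the regular tube $X_0$:

- **(a)** $I$ is a sufficiently short interval about $t=0$.
- **(b)** $X_0$ consists of orbits of a timelike Killing field, $t$ is Killing time, and $I$ is any compact interval.

**Proposition 5.** *Assume (a) or (b). For all nearby pairs, and all smooth $f$ and $p_1,\dots,p_6$, there is a smooth $w$ on $I\times\mathbb S^2$ with*
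$$\mathcal Dw=f,\qquad \operatorname{Re}(e^{i\pi/4}w)=p_j\ \text{ on }\gamma_j.$$
*It depends linearly on the data and satisfies*
$$\|w\|_{H^m}\le C_m\big(\|(f,p)\|_{C^{m+d}}+A_m\|(f,p)\|_{C^d}\big).$$

*Proof.* Let $P_0$ be the operator of $X_0$. Let $\mathcal N(J)$ be the space of solutions of $P_0'\varphi=0$ supported in $\bar J\times\mathbb S^2$. Lemmas 1 and 3 give $\|\varphi\|_{H^1}\le C\|\varphi\|_{L^2}$ on this space, so it is finite dimensional.

In case (a), the spaces $\mathcal N(J)$ decrease as $J$ shrinks to $\{0\}$, and their intersection is zero. Hence $\mathcal N(J)=0$ for short $J$.

In case (b), choose the special charts, $\phi$, the Hermitian metric and the volume form invariant under time translation. The small translates of a nonzero element of $\mathcal N(J)$ are linearly independent, as one sees by Fourier transformation. They all lie in $\mathcal N(J')$ for a slightly larger $J'$, which is impossible. So again $\mathcal N(J)=0$.

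We claim that
$$\|\varphi\|_{L^2}\le C\|P'\varphi\|_{L^2}\tag{9}$$
for all nearby operators and all test sections supported in $J\times\mathbb S^2$. Otherwise there are $P_l\to P_0$ and $\varphi_l$ of norm one with $P_l'\varphi_l\to0$. By Lemma 1, the $\nabla\varphi_l$ are bounded in $\|\cdot\|_{-1}$ in each chart. A subsequence therefore converges weakly in $L^2$ and strongly in $\|\cdot\|_{-\delta}$. Its limit belongs to $\mathcal N(J)$, and is nonzero by (6) with $s=0$. This is a contradiction.

Extend the data to $J_1$ by a linear extension operator bounded in every $C^m$ norm. Subtracting cutoffs of $e^{-i\pi/4}p_j(t)$ from $w$ reduces the problem to $p_j=0$. Subtracting cutoffs of $\bar zf(t,0)$ then makes $f$ vanish on the curves, so that $f/\phi\in L^2$. By (9) and the Riesz representation theorem, $Pw=f/\phi$ has a solution with $\|w\|_{L^2}\le C\|f/\phi\|_{L^2}$. Take the one of least norm, and apply Lemma 4. ∎

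## 4. RQFs in Curved Spacetime

We use the following form of the Nash–Moser theorem [16]. Within this statement, $|\cdot|_m$ denotes the $H^m$ norm. Suppose that, for smooth $v$ in a ball $|v|_{3d}<\rho$, a map $\Phi$ satisfies
$$|\Phi(v)|_m\le C_m(1+|v|_{m+d}),\quad |\Phi'(v)\xi|_{2d}\le C|\xi|_{3d},\quad |\Phi''(v)(\xi,\xi')|_{2d}\le C|\xi|_{3d}|\xi'|_{3d}.$$
Suppose also that $\Phi'(v)$ has a right inverse $\Psi(v)$ with
$$|\Psi(v)f|_m\le C_m\big(|f|_{m+d}+|v|_{m+d}|f|_{2d}\big)\qquad(m\ge d).$$
If $|\Phi(0)|_{2d}$ is small enough, in terms of $\rho$ and finitely many of the constants, then $\Phi$ has a smooth zero in the closed ball.

**Theorem 1.** *Let $X_0$ be regular, assume (a) or (b), and fix $m$ and $\epsilon>0$. Let $g'$ be a metric near the tube, and let $\sigma'$ be a possibly time-dependent metric on $\mathbb S^2$. Suppose that $(g',\sigma')$ lies in a sufficiently small $C^\infty$ neighbourhood of $(g,\sigma[X_0])$.*

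*Then there is a smooth tube $X$, regular for $g'$, with $\sigma[X]=\sigma'$ on $I$ and $\|X-X_0\|_{C^m}<\epsilon$. On any compact subinterval where $\sigma'$ is independent of $t$, this tube is an RQF with six degrees of freedom.*

*Proof.* Put $X=\exp_{X_0}v$ on $J_1\times\mathbb S^2$, and let $\Phi(v)=\sigma[X]-\sigma'$, computed with $g'$ and restricted to $I$. This is a first-order nonlinear differential operator, so it satisfies the first three bounds. Equations (1) and (2) and Proposition 5 supply the right inverse, after extension to $J_1$. Any finite number of the constants are uniform in a neighbourhood of $(g,\sigma[X_0])$. The theorem just quoted gives $X$, since $d$ may be taken large and $\rho$ small.

Define $V_j$ by $g(\xi,V_j)=\operatorname{Re}(e^{i\pi/4}w)$ in the special frames. Then (D1) is Proposition 5, and (D3) is Lemma 4.

For (D2), restrict $\Phi$ to the subinterval, and let $v_*$ represent $X$. Let $\hat\xi$ represent a smooth extension of the infinitesimal motion. The maps
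$$v\mapsto\lambda^{-1}\Phi(v_*+\lambda\hat\xi+\lambda v)$$
satisfy the hypotheses uniformly as $\lambda\to0$, for any larger $d$. Their value at $v=0$ is $O(\lambda)$. They therefore have zeros tending to $0$ in any prescribed $C^m$ norm. ∎

We now come to the main result. Let $S$ be an embedded spacelike sphere with induced metric $h$. Let $e_0,n_0$ be orthonormal normal fields, with $e_0$ future timelike. Then $S$ is *null-convex* if both forms
$$k_\pm(Y,Y)=g\big(\nabla_Y(n_0\pm e_0),Y\big)$$
are positive definite. Examples are strictly convex surfaces in time-symmetric slices, large coordinate spheres in asymptotically flat slices, and symmetry spheres in the normal region of a spherically symmetric spacetime.

**Theorem 2.** *Let $S$ be a null-convex sphere in any smooth spacetime, and fix $m$ and $\epsilon>0$. There are $T>0$ and a smooth regular RQF $X$ on $[-T,T]$ such that $X(0,\cdot)$ is $\epsilon$-close to $S$ in $C^m$, and the shape of $X$ is $\epsilon$-close to $h$ in $C^0$. This RQF has six degrees of freedom. It persists under all sufficiently small smooth changes of $g$ and of its shape.*

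*Proof.* We construct a regular tube that is rigid to infinite order at $t=0$, and then apply Theorem 1. The free datum is the one-form $\vartheta$ on $S$.

Boost the normal frame by a rapidity $\psi$ to obtain $e_\psi,n_\psi$. Let $K$ and $k^S$ be the second fundamental forms along these vectors, so that $k^S\pm K=e^{\pm\psi}k_\pm$. The initial four-velocity and the normal are
$$u=\vartheta^\sharp+\sqrt{1+|\vartheta|^2}\,e_\psi,\qquad n=n_\psi .$$
In proper time, at $t=0$,
$$\tfrac12\partial_t\sigma(Y,Y)=(\nabla^S_Y\vartheta)(Y)+\sqrt{1+|\vartheta|^2}\,K(Y,Y)+\vartheta(Y)\,g(\nabla_uu,Y).\tag{10}$$

Where $\vartheta\ne0$, let $\tau$ be a unit vector spanning $\ker\vartheta$. It is horizontal, and $k(\tau,\tau)=k^S(\tau,\tau)>0$. Rigidity requires
$$(\nabla^S_\tau\vartheta)(\tau)+\sqrt{1+|\vartheta|^2}\,K(\tau,\tau)=0.\tag{11}$$
By null-convexity, $K(\tau,\tau)$ increases from $-\infty$ to $\infty$ with $\psi$. So (11) determines $\psi$ uniquely.

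**Step 1: the zeros of $\vartheta$.** Choose two points of $S$, the *poles*. Choose $\psi$ there so that $K$ is positive definite at one and negative definite at the other. Identify $S$ with $\mathbb S^2$ so that the height function $q_0$ has its extrema at the poles, with Hessian $-K$.

At each pole, start with a tube for which $\vartheta=0$ and $\nabla^S\vartheta=-K+\epsilon\,\mathrm{vol}_h$. From now on $\epsilon$ is a small parameter at our disposal. Then $\nu\neq0$ at the pole. By (10), the error $\sigma(t)-\sigma(0)$ vanishes to second order there, in the variables $(t,x)$.

Suppose that the error begins in degree $j\ge2$. Its leading part is divisible by $t$. Displace the tube by homogeneous polynomials $\xi^H$ of degree $j+1$ and $F$ of degree $j$, both divisible by $t$. By (1), the leading linear change of $\sigma$ is $2(\operatorname{Sym}\partial_x\xi^H+Fk)$, with $k$ evaluated at the pole.

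As in (2), cancelling the error requires only a polynomial primitive with respect to $\bar z$. For $j\ge3$ the nonlinear terms have degree at least $2j-2>j$. For $j=2$ the error is at most linear in $x$, so it is a symmetrized gradient. We can then take $F=0$, and the nonlinear terms have degree at least four. Induction gives a rigid formal power series at each pole.

We can also arrange $B\ne0$ at the poles. After the step $j=2$, displace along $n$ by an arbitrarily small cubic $F_3(x)$. This changes $B$ by $-\frac14Z^3F_3$. Later steps do not change this value, because they are divisible by $t$ and $Z$ is tangent to $S$ at the pole. We replace $S$ by the resulting $C^\infty$-close sphere.

**Step 2: rigidity to infinite order.** Let $\vartheta$ be any one-form with these Taylor series at the poles and with no other zeros. The function $\psi$ defined by (11) is smooth on $S$. Indeed, a smooth realization of the formal series solves (11) up to an error vanishing to infinite order. The $\psi$-derivative of (11) is bounded below, and the derivatives of $\tau$ grow at most like powers of $1/|x|$.

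Take a tube with this initial velocity and with the Taylor series of Step 1. Suppose that its error is $t^j\mathsf e+O(t^{j+1})$. Away from the poles we can write uniquely
$$\mathsf e=Fk+\vartheta\odot\eta,$$
since $k(\tau,\tau)>0$. Here $F$ is a function, $\eta$ is a one-form, and $\odot$ is the symmetrized product. For $j=1$, equation (11) gives $F=0$.

For $j\ge2$, displacement by $-\frac12t^jFn$ removes the first term. It produces no other term of order $t^j$, except for a multiple of $\vartheta\otimes\vartheta$ when $j=2$, which we absorb into $\eta$. By (1), a horizontal displacement $t^{j+1}\xi^H$ changes $\sigma$ at order $t^j$ by a positive multiple of $\vartheta\odot g(\xi^H,\cdot)$. It therefore removes the second term.

All errors vanish to infinite order at the poles, so these corrections are smooth. Borel's lemma gives a tube $X_0$ for which $\partial_t\sigma[X_0]$ vanishes to infinite order at $t=0$.

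Away from the poles its Taylor series in proper time is unique. At the first order where two such series differed, the same computations would force the horizontal difference, and then the normal difference, to vanish. Thus every geometric quantity at $t=0$ is given there by a finite-order differential operator in $\vartheta$.

**Step 3: convexity.** Define $q$ by $dq=\rho(q_0)\,dq_0$. Here $\rho$ is a logarithmic cutoff with values in $[\epsilon,1]$, such that
$$\rho=1\text{ near }q_0=\pm1,\qquad \rho=\epsilon\text{ where }1-|q_0|\ge\epsilon,\qquad (1-|q_0|)|\rho'|\le\epsilon.$$
Then $|dq|\le C\sqrt\epsilon$ and $\nabla^2q=\rho\nabla^2q_0+O(\epsilon)$. Since $\nabla^2q_0$ is definite near the poles, $\det\nabla^2q\ge-C\epsilon$. The Gauss curvature of the graph metric $h+dq^2$ is therefore
$$\frac{\mathcal K(h)}{1+|dq|^2}+\frac{\det\nabla^2q}{(1+|dq|^2)^2}\ge\mathcal K(h)-C\epsilon .$$

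Obtain $\vartheta$ from $dq$ by inserting the Taylor series of Step 1 in discs of sufficiently small radius $r$. The added form is $O(\epsilon|x|)$, with first derivatives $O(\epsilon)$ and second derivatives $O(\epsilon/r)$. So it changes $\sigma$ by $O(\epsilon)$ in $C^2$. The form $\vartheta$ is nonzero along every meridian, and $\psi$ is bounded independently of $\epsilon$, by (11).

The Gauss equation and O'Neill's formula [17] give, at $t=0$,
$$\mathcal K(\sigma)=\sec(H)+\det k-3\nu^2,\qquad \mathcal K(h)=\sec(TS)+\det k^S-\det K .$$
O'Neill's formula applies because the projection along the worldlines is a semi-Riemannian submersion to infinite order at $t=0$.

The quantity $\det k^S-\det K$ is the mixed discriminant of $k_+$ and $k_-$. It is positive and independent of $\psi$. As $\epsilon\to0$ we have $H\to TS$ uniformly, so $\det k>0$ for small $\epsilon$. Together with $k^S>0$, this proves (R1). We now fix $\epsilon$.

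**Step 4: dependence of $B$ on $\vartheta$.** Away from the poles, choose the $k$-orthonormal frame with $e_1\in\ker\vartheta$. Then $e_1=\partial_1$ is tangent to the slices, while $e_2$ is a slice direction $\partial_2$ plus a nonzero multiple of $u$. In this frame $B$ is a complex function.

A variation $\delta\vartheta$ gives a displacement with $\xi|_{t=0}=0$ and $\delta\sigma=2f$. The tensor $f=\vartheta\odot\delta\vartheta$ is independent of $t$. On $S$ we have $f_{11}=0$, and $(f_{12},f_{22})$ is equivalent to $\delta\vartheta$. Modulo undifferentiated terms in $\xi^H$, equation (1) reads
$$e_1\xi_1+F=f_{11},\qquad e_1\xi_2+e_2\xi_1=2f_{12},\qquad e_2\xi_2+F=f_{22}.$$
Eliminating $F$ gives a first-order system for $\partial_t\xi^H$. Hence, on $S$, derivatives of order $j$ of $\xi^H$ involve at most $j-1$ derivatives of $f$. Those of $F$ involve at most $j$.

At top order in $f$, the system gives
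$$(e_1^2+e_2^2)F=G:=\partial_1^2f_{22}-2\partial_1\partial_2f_{12},\qquad F|_S=0,\qquad e_2F|_S=-2\partial_1f_{12}.$$
At the same order, $\delta k=-\nabla^2F$, so $4\,\delta B=-Z^3F$. Now use the identity
$$Z^3=4e_1^2Z-(3e_1+ie_2)(e_1^2+e_2^2),$$
which holds at top order. On $S$ we obtain
$$4\,\delta B=8i\,\partial_1^3f_{12}+(3\partial_1+i\partial_2)G,\qquad 4\,\delta(\bar ZB)=-(\partial_1+i\partial_2)^2G.\tag{12}$$

These linearizations hold at every $\vartheta$ satisfying (R1). They show that $k$ depends only on the 2-jet of $\vartheta$, and $B$ only on its 3-jet. Moreover $B$ is affine in the third derivatives, and $dB$ is affine in the fourth, with leading coefficients depending on the 2-jet.

The symbol of $\delta B$ at a covector $\zeta$ is an isomorphism $\mathbb R^2\to\mathbb C$ whenever $\zeta_1\ne0$. Indeed, on its kernel the real part of (12) forces $G=0$. The imaginary part then forces $f_{12}=0$, and so $f_{22}=0$.

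**Step 5: six zeros.** Choose six points other than the poles. At each, change the third derivatives of $\vartheta$ so that $B=0$. Then add a large multiple of a quartic for which $f_{12}=0$ and $G=\frac12(x_1^2+7x_2^2)$. By (12) and $Z+\bar Z=2\partial_1$, this quartic contributes
$$4\,\delta B|_S=3x_1+7ix_2,\qquad 4\,\delta(\bar ZB)=6,\qquad \delta(ZB)=0.$$
Each point is now a nondegenerate zero of index $+1$, with $|\bar ZB|>|ZB|$. Cutting off these polynomials at a small scale makes the change of $\vartheta$ arbitrarily small in $C^2$, so (R1) is preserved.

It remains to remove all other zeros. Take small closed discs about the six points and the poles, containing no further zeros. Since $L^3$ has degree six, there is a section $B^*$ that equals $B$ near these discs and has no zeros outside them. Put $\zeta=B/B^*$ outside the discs.

Let $J_0$ be the Bessel function and $j_0$ its first positive zero. Choose a smooth function $\rho:S\to[0,j_0)$ that vanishes near the discs and satisfies $1/J_0(\rho)>|\zeta-1|$. The loops
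$$\Gamma(x,s)=B^*\Big(\zeta-1+\frac{e^{i\rho\cos s}}{J_0(\rho)}\Big),\qquad s\in\mathbb R/2\pi\mathbb Z,$$
never pass through zero. They have mean value $B$, and they equal $B$ near the discs.

Let $\omega$ be the longitude. Since $\vartheta$ is nonzero along meridians, $d\omega(\tau)\neq0$. So the symbol $\mathsf s$ of Step 4 is invertible at $d\omega$. Let $V(x,s)$ be the periodic solution, with zero mean, of $\mathsf s\,\partial_s^3V=\Gamma-B$. For a large integer $N$, set
$$\vartheta_N=\vartheta+N^{-3}V\big(x,N\omega(x)\big).$$
Then $\vartheta_N\to\vartheta$ in $C^2$, with bounded third derivatives. By Step 4, the new cubic form is $\Gamma(x,N\omega)+O(1/N)$ outside the discs. It is unchanged near them. Thus (R1) and (R3) hold for large $N$.

**Step 6: twist.** Write $\vartheta^\sharp=\sinh\varrho\;\tau'$, with $\tau'$ a unit vector. Then $u=\sinh\varrho\,\tau'+\cosh\varrho\,e_\psi$. The unit horizontal vector orthogonal to $\tau$ is $\cosh\varrho\,\tau'+\sinh\varrho\,e_\psi$. Contracting it with $\nabla_\tau u$ gives, up to sign,
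$$\nu=\tau\varrho+K(\tau,\tau').$$

Vary $\varrho$ while keeping $\tau$ fixed. Equation (11) contains no derivative of $\varrho$, so $\tau^j\nu=\tau^{j+1}\varrho$ plus terms of lower order. The equations $\nu=\tau\nu=\tau^2\nu=0$ therefore define a submanifold of codimension three in the 3-jets of $\varrho$. By Thom's transversality theorem, a $C^\infty$-small change of $\varrho$ avoids it. No change is needed near the poles, where $\nu\ne0$. This gives (R2) and preserves (R1) and (R3).

**Step 7: exact rigidity.** The tube $X_0$ is now regular near $t=0$. Fix $I$ as in (a). Put $\sigma_0=\sigma[X_0]|_{t=0}$, and let $\chi$ be a cutoff equal to one on $[-1,1]$. Set
$$\sigma'=\sigma[X_0]-\chi(t/T)\big(\sigma[X_0]-\sigma_0\big).$$
The last bracket vanishes to infinite order at $t=0$, so $\sigma'\to\sigma[X_0]$ in $C^\infty$ as $T\to0$. Theorem 1 gives a tube with $\sigma[X]=\sigma_0$ on $[-T,T]$. It also gives the degrees of freedom and the persistence statement. Finally, $\sigma_0=h+\vartheta\otimes\vartheta$, and $\vartheta$ is as small as we please. ∎

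## 5. RQFs Around Black Holes

The orbits of a timelike Killing field through any sphere $\Sigma$ in its orbit space form an RQF. The quantities $k$ and $B$ are those of $\Sigma$ in the orbit metric $\hat g$. To apply case (b) of Theorem 1, we need only check regularity.

Two observations suffice. First, consider a round centred sphere in a spherically symmetric three-metric. Displacing it by $F$ along its normal changes the trace-free part of $k$ by that of $-\nabla^2F$. So, to first order,
$$B=-\tfrac14\nabla^3F(Z,Z,Z).\tag{13}$$
On the Euclidean unit sphere, $\nabla^3F(Z,Z,Z)=(Z\cdot\partial)^3F$ for any extension of $F$, because $Z$ is null.

Second, for a constant vector $\mathbf e\neq0$, the section $\mathbf e\cdot Z$ is holomorphic, with simple zeros at $\pm\mathbf e/|\mathbf e|$. A product of three such sections, with pairwise nonparallel vectors, satisfies (R3). So does every section $C^1$-close to it.

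**Theorem 3.**

*(i) For every Kerr black hole with mass $m>0$ and spin $a\ne0$, and every sufficiently large $R$, there is a regular stationary RQF enclosing the hole whose shape is exactly the round sphere of radius $R$.*

*(ii) For every Schwarzschild black hole and every $R>2m$, there are regular stationary RQFs whose worldtubes are arbitrarily close to $r=R$.*

*In both cases, fix the frame and any compact time interval. Every smooth metric sufficiently close to the black hole metric near this part of the tube admits a nearby exact RQF of the same shape, with six degrees of freedom.*

*Proof.* For (ii), take the surface $r=R+\epsilon\,\hat x\hat y\hat z$ in a static slice, where $\hat x,\hat y,\hat z$ are the direction cosines. It is strictly convex for small $\epsilon$. By (13), its cubic form is a nonzero multiple of $\epsilon Z_xZ_yZ_z$, with error $O(\epsilon^2)$. So (R1) and (R3) hold.

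Transport this surface along $\partial_t+\Omega\partial_\phi$, with $\Omega\neq0$ sufficiently small. The orbit metric changes by $O(\Omega^2)$, which preserves both conditions. The function $\nu/\Omega$ is $C^1$-close to a nonzero multiple of $\cos\theta$, which gives (R2).

For (i), use Kerr–Schild coordinates with the hole centred at $\mathbf d$, and with spin vector $\mathbf a$. Choose $\mathbf d\ne0$ perpendicular to $\mathbf a$. The orbit metric of $\partial_t$ is
$$\hat g=\delta+\frac{2V}{1-2V}\,\mathbf l\otimes\mathbf l,\qquad V=m\operatorname{Re}\big[(\mathbf x-\mathbf d-i\mathbf a)^2\big]^{-1/2},$$
where $\mathbf l$ is the spatial part of the Kerr–Schild null form. Rescale lengths by $R$, so that the parameters become $(m,\mathbf a,\mathbf d)/R$. Near the unit sphere, $\hat g$ depends smoothly and rotation-equivariantly on these small parameters. It is Euclidean when the mass vanishes.

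We seek an isometric embedding of the round unit sphere in $\hat g$. The linearized equation is (2) on a single sphere, where it is elliptic. At the Euclidean sphere it is the Cauchy–Riemann operator on $L$. This is surjective, and its six-dimensional kernel consists of the Euclidean motions.

Require the displacement to be $L^2$-orthogonal to these motions. The linearization is then invertible for nearby embeddings and metrics, with a smooth tame family of inverses, by elliptic theory [15, §II.3]. Hamilton's inverse function theorem [15, Theorem III.1.1.1] states that such a map is locally invertible with a smooth inverse. We obtain a smooth family of isometric embeddings. It is rotation-equivariant by uniqueness, and strictly convex by continuity.

Expand its cubic form in the parameters. It vanishes at zero mass. Sections of $L^3$ contain only angular momenta $\ell\ge3$, whereas products of at most two vectors contain only $\ell\le2$. By equivariance, all terms of degree at most two in $(\mathbf a,\mathbf d)$ vanish. Up to $O(R^{-5})$, we need only the term linear in $m$ and cubic in these vectors.

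By the stationary vacuum equations, the Ricci tensor of $(1-2V)\hat g$ is quadratic in the derivatives of the Killing norm and twist potential [18]. This three-metric is therefore flat to first order in $m$. After a change of coordinates of that order on a spherical shell, $\hat g=(1+2V)\delta$ to first order.

The round sphere is then $|\mathbf x|=1-V$, up to a Euclidean motion. The conformal factor does not contribute to the trace-free part of $k$ at this order. So (13) gives $B=\frac14(Z\cdot\partial)^3V$. On the unit sphere,
$$(Z\cdot\partial)^3\big[(\mathbf x-\mathbf c)^2\big]^{-1/2}=15\,(\mathbf c\cdot Z)^3\big[(\mathbf x-\mathbf c)^2\big]^{-7/2}.$$
Averaging over $\mathbf c=(\mathbf d\pm i\mathbf a)/R$, we obtain, in $C^1$,
$$B=\frac{15\,m}{4R^4}\,(\mathbf d\cdot Z)\,\big((\mathbf d+\sqrt3\,\mathbf a)\cdot Z\big)\,\big((\mathbf d-\sqrt3\,\mathbf a)\cdot Z\big)+O(R^{-5}).$$
The three vectors are pairwise nonparallel, so (R3) holds for large $R$.

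The rescaled twist is the normal component of the Lense–Thirring dipole. It equals a nonzero multiple of $mR^{-2}\,\mathbf a\cdot\mathbf x$, with error $O(R^{-3})$ in $C^1$. This gives (R2).

The last assertion is Theorem 1 in case (b). ∎

The perturbed metric need only be defined near the tube. When it satisfies Einstein's equation, the energy balance of [4], including its geometrical flux term, holds exactly on these frames.

## 6. Conclusion

We have shown that RQFs exist as exact, smooth solutions of the rigidity equations without any expansion in their radius. They pass arbitrarily close to every null-convex sphere in every spacetime, and they can surround a perturbed black hole. Their six degrees of freedom have a geometrical description that remains valid in the presence of twist: one real function is free along each of the six curves on which the cubic form of the worldtube vanishes.

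Three limitations should be noted. Theorem 2 gives no lower bound on the time of existence, and it approximates the metric of the given sphere rather than prescribing it exactly. The perturbations allowed in Theorem 3 depend on the frame and on the time interval. Finally, we have not shown that the series of [4] converges, or that every choice of its acceleration and rotation parameters is realized by an exact round frame. That question concerns tubes with very small cubic form, for which our estimates are not uniform.

## References

1. M. Born, Ann. Phys. **30** (1909) 1.
2. G. Herglotz, Ann. Phys. **31** (1910) 393; F. Noether, Ann. Phys. **31** (1910) 919.
3. R. J. Epp, R. B. Mann and P. L. McGrath, *Rigid motion revisited: rigid quasilocal frames*, Class. Quantum Grav. **26** (2009) 035015, arXiv:0810.0072.
4. R. J. Epp, R. B. Mann and P. L. McGrath, *On the existence and utility of rigid quasilocal frames*, arXiv:1307.1914.
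5. P. L. McGrath, M. Chanona, R. J. Epp, M. J. Koop and R. B. Mann, *Post-Newtonian conservation laws in rigid quasilocal frames*, arXiv:1312.3617.
6. M. Oltean, R. J. Epp, C. F. Sopuerta, A. D. A. M. Spallicci and R. B. Mann, *Motion of localized sources in general relativity: gravitational self-force from quasilocal conservation laws*, arXiv:1907.03012.
7. H. Lewy, Ann. of Math. **66** (1957) 155; L. Hörmander, Math. Ann. **140** (1960) 169.
8. I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.
9. M. Craizer and R. A. Garcia, *Quadratic points of surfaces in projective 3-space*, arXiv:1711.10743.
10. E. M. Stein, *An example on the Heisenberg group related to the Lewy operator*, Invent. Math. **69** (1982) 209.
11. A. Kirilov, W. A. A. de Moraes and P. M. Tokoro, *Solvability of Vekua-type periodic operators and applications to classical equations*, arXiv:2311.10683.
12. K. O. Friedrichs, *Symmetric positive linear differential equations*, Comm. Pure Appl. Math. **11** (1958) 333.
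13. J. J. Kohn, *Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex domains: sufficient conditions*, Acta Math. **142** (1979) 79.
14. M. Gromov, *Partial Differential Relations*, Springer, 1986.
15. R. S. Hamilton, *The inverse function theorem of Nash and Moser*, Bull. Amer. Math. Soc. **7** (1982) 65.
16. X. Saint Raymond, *A simple Nash–Moser implicit function theorem*, Enseign. Math. **35** (1989) 217.
17. B. O'Neill, *Semi-Riemannian Geometry*, Academic Press, 1983, Chapter 7.
18. R. Geroch, *A method for generating solutions of Einstein's equations*, J. Math. Phys. **12** (1971) 918.
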